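\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[a4paper,totalwidth=15.6cm,totalheight=22cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Gravitational waves of the Weyl-Dirac-Born-Infeld action}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Weyl-Dirac-Born-Infeld (WDBI) action has been proposed as the strong-field completion of Weyl quadratic gravity. We determine its gravitational wave (GW) modes in four dimensions, to all orders in the couplings. On every Einstein background, black holes included, there are ten modes. One of them is the longitudinal mode of the Weyl gauge boson, which a recent analysis of the quadratic theory missed. On non-Einstein backgrounds with vanishing Weyl field strength we find the characteristic polynomial in closed form, as a product of tensor, vector and scalar factors. Four tensor modes always stay on the light cone. Throughout the range of couplings proposed for the theory, some of the other modes acquire complex speeds on generic backgrounds close to an Einstein space. For generic couplings in this range we construct vacuum solutions, arbitrarily close to de Sitter space, on which the vector modes grow at a rate proportional to their wavenumber. The linearised Cauchy problem of the WDBI action is therefore ill-posed. The effect comes from the terms beyond quadratic order in the curvature, however small they are.
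\end{abstract}

\tableofcontents

\section{Introduction}

The Einstein-Hilbert action propagates two gravitational wave (GW) polarisations, and on every background they move at the speed of light. Extensions of this action, motivated by its behaviour at short distances, can change both the number of modes and their speeds. Both must be known before such a theory is compared with GW data. The speeds also decide whether it can predict a waveform from initial data at all.

One extension is obtained by gauging dilatations. The underlying geometry is Weyl conformal geometry, which has a gauge field $\omega_\mu$ in addition to the metric, and the simplest action is Weyl quadratic gravity (WQG). Its symmetry is broken by a Stueckelberg mechanism. This leaves the Einstein-Hilbert and Proca actions, a cosmological constant $\Lambda>0$ and a Weyl-tensor-squared term \cite{G18,SMW}, the last of which propagates a massive spin-two ghost \cite{Stelle}. Ghilencea embedded WQG in a determinantal action, the Weyl-Dirac-Born-Infeld (WDBI) action, and proposed it as the more fundamental theory \cite{W1,W2}. WQG is the leading term of its expansion.

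Ghilencea and Mandric \cite{GM} recently studied the GW of WQG on de Sitter (dS) space, with the Weyl-tensor-squared term omitted. They reported two tensor modes, two vector modes and no scalar mode, and proposed the vector modes as a signature of Weyl gauge symmetry. They left the WDBI action as an open problem because of its non-linearity. Other related work treats the spectrum of Weyl invariant quadratic actions on (anti-)dS space \cite{TDT}, polarisations around flat space \cite{Fan}, and Lagrangians that depend on the Weyl scalar curvature and a compensator \cite{Tach}. We know of no study of GW propagation in the WDBI theory.

In this paper we carry out that study, without expanding in the couplings and on backgrounds that need not be Einstein spaces. There are three results.
\begin{enumerate}
\item On any Einstein background the WDBI action has ten modes: those of the graviton, of a Proca field of mass $m_\omega$ and of a spin-two ghost of mass $m_2$. If the Weyl boson has positive kinetic energy, then $m_\omega^2\geq 3m_2^2-2\Lambda$. The Proca field has a scalar mode, also in the action of \cite{GM}.
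\item On any background with vanishing Weyl field strength, however strongly curved, the characteristic polynomial factorises into tensor, vector and scalar parts, which we give explicitly.
\item For the couplings proposed in \cite{W1}, this polynomial has complex roots on generic backgrounds near an Einstein space. Except at one endpoint of that range, we also prove directly that the linearised Cauchy problem is ill-posed on vacuum solutions arbitrarily close to dS space.
\end{enumerate}

The first result follows from the known spectrum of WQG and the method of the equivalent quadratic action \cite{HOW,GST}. The other two are the main content of the paper. They rest on the analysis of characteristics, which has been developed for gravity theories with second order equations in \cite{RTW,Reall}. Riemannian quadratic gravity is known to have an initial value formulation \cite{Noakes}, and higher-derivative metric theories whose speeds do not depend on derivatives of the metric were recently shown to be only weakly hyperbolic \cite{TAB}. Here the speeds do depend on the curvature, and they fail to be real.

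Section~\ref{s2} reviews the action and fixes the notation. Section~\ref{s3} treats Einstein backgrounds, and section~\ref{s4} general ones. In section~\ref{s5} we construct the growing vector modes and discuss the consequences for observations. Our conclusions are in section~\ref{s6}, and two calculations are given in the Appendix.

\section{Weyl geometry and the WDBI action}\label{s2}

We use the conventions of \cite{GM}, with $d=4$ and signature $(+,-,-,-)$. A Weyl gauge transformation acts as $g_{\mu\nu}\to e^{2\lambda_D}g_{\mu\nu}$, $\omega_\mu\to\omega_\mu-\partial_\mu\lambda_D$. It leaves invariant the Weyl-Ricci tensor
\begin{align}
\hat R_{\mu\nu}&=R_{\mu\nu}-2\nabla_\nu\omega_\mu-g_{\mu\nu}\nabla_\rho\omega^\rho+2\big(\omega_\mu\omega_\nu-g_{\mu\nu}\,\omega_\rho\omega^\rho\big)\nonumber\\
&=\tfrac14\hat R\,g_{\mu\nu}+\hat S_{\mu\nu}+F_{\mu\nu}\,.\label{Ric}
\end{align}
Here $\nabla$ is the Levi-Civita derivative, $\hat S_{\mu\nu}$ is symmetric and traceless, and $F_{\mu\nu}=\partial_\mu\omega_\nu-\partial_\nu\omega_\mu$. The WQG action is
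\begin{equation}\label{WQG}
S_W=\int d^4x\sqrt{-g}\,\Big\{\frac{\hat R^2}{4!\,\xi^2}-\frac{1}{\eta^2}\,C_{\mu\nu\rho\sigma}^2-\frac{1}{4\alpha_0^2}\,F_{\mu\nu}^2\Big\}\,,
\end{equation}
with $C_{\mu\nu\rho\sigma}$ the Weyl tensor. The WDBI action, without Standard Model fields, is \cite{W1}
\begin{equation}\label{WDBI}
S=\int d^4x\,\sqrt{-\det\cG_{\mu\nu}}\,,\qquad
\cG_{\mu\nu}=a_0\hat R\,g_{\mu\nu}+a_1\hat R_{\mu\nu}+a_2F_{\mu\nu}\,.
\end{equation}
The constants $a_i$ are real unless stated otherwise. We shall use the combinations
\begin{equation}
A=a_0+\frac{a_1}{4}\,,\qquad b=a_1+a_2\,,\qquad \eps=\frac{a_1}{4A}\,,\qquad\theta=\frac{b^2}{a_1^2}\,.
\end{equation}
Raising one index with the metric, we write $\cG=A\hat R\,M$, where
\begin{equation}\label{M}
M=1+Y\,,\qquad Y^\mu{}_\nu=\frac{a_1\hat S^\mu{}_\nu+b\,F^\mu{}_\nu}{A\hat R}\,,\qquad \tr Y=0\,.
\end{equation}
We assume $A\hat R\neq0$ and $\det M>0$. Dividing out $\sqrt{-g}$, the Lagrangian is
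\begin{equation}\label{Lexp}
\cL=A^2\hat R^2\sqrt{\det M}=A^2\hat R^2-\frac{a_1^2}{4}\,\hat S_{\mu\nu}^2+\frac{b^2}{4}\,F_{\mu\nu}^2+\hat R^2\,O(Y^3)\,.
\end{equation}
The Euler term $\hat G$ of Weyl geometry is a total derivative, and it satisfies \cite{DG1,W1}
\begin{equation}
\hat S_{\mu\nu}^2=\tfrac12\big(C_{\mu\nu\rho\sigma}^2-\hat G\big)+\tfrac1{12}\hat R^2+F_{\mu\nu}^2\,.
\end{equation}
The first three terms on the right of \eqref{Lexp} therefore give \eqref{WQG}, with
\begin{equation}\label{match}
\frac{1}{4!\,\xi^2}=A^2\Big(1-\frac{\eps^2}{3}\Big)\,,\qquad\frac1{\eta^2}=\frac{a_1^2}{8}\,,\qquad\frac1{\alpha_0^2}=a_1^2\,(1-\theta)\,.
\end{equation}
These couplings agree with those obtained in \cite{W1} from an expansion in $a_{1,2}/a_0$. The form \eqref{Lexp} shows in addition that the remainder is of third order in $\hat S_{\mu\nu}$ and $F_{\mu\nu}$, for any size of the couplings.

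Inverting \eqref{match} gives $\theta=1-\eta^2/(8\alpha_0^2)$ and $\eps^2=12\xi^2/(\eta^2+4\xi^2)$. The couplings proposed in \cite{W1} obey $\xi\ll\eta$ and $\eta^2\leq8\alpha_0^2$. They lie in the range
\begin{equation}\label{range}
0\leq\theta<1\,,\qquad 0<\eps^2<1\,,
\end{equation}
which we assume except in section~\ref{other}. The first condition says that the Weyl boson has positive kinetic energy. The second will turn out to mean $m_2^2>2\Lambda$.

\section{Polarisation modes of GW on Einstein backgrounds}\label{s3}

Let $\omega_\mu=0$ and $R_{\mu\nu}=-\Lambda g_{\mu\nu}$ with $\Lambda=3H_0^2>0$. Examples are dS space and the Kerr-dS black holes. On such a background $Y=0$, so the remainder in \eqref{Lexp} contributes neither to the field equations nor to their linearisation. Every such metric solves the equations of WQG, and hence those of WDBI. The linear fluctuations of the two theories coincide exactly.

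\subsection{Gauge symmetry}

Since $\delta\hat R=-2\lambda_D\hat R$, the Weyl gauge freedom is fixed completely by the condition $\hat R=-4\Lambda$. Write $\hat R^2=(\hat R+4\Lambda)^2-8\Lambda(\hat R+2\Lambda)$. In this gauge the first term drops out of the field equations, which become those of the broken phase \cite{G18,SMW},
\begin{equation}\label{broken}
-\frac{M_p^2}{2}(R+2\Lambda)-\frac1{\eta^2}C_{\mu\nu\rho\sigma}^2-\frac1{4\alpha_0^2}F_{\mu\nu}^2+3M_p^2\,\omega_\mu\omega^\mu\,,\qquad M_p^2=\frac{2\Lambda}{3\xi^2}\,.
\end{equation}
Conversely, the divergence of the vector equation of \eqref{broken} and the trace of its metric equation imply $\hat R=-4\Lambda$. The gauge condition is thus not an additional constraint.

\subsection{Mass spectrum}

The Lagrangian \eqref{broken} is quadratic in $\omega_\mu$, so the vector and metric fluctuations decouple. For the latter, let $\psi_{\mu\nu}=\delta(R_{\mu\nu}+\Lambda g_{\mu\nu})$. It is traceless by the trace equation, and transverse by the Bianchi identity. The linearised Bach tensor is then proportional to $\Box\psi_{\mu\nu}+2R_{\mu\rho\nu\sigma}\psi^{\rho\sigma}+\frac23\Lambda\psi_{\mu\nu}$, and one obtains the familiar equations \cite{LP,Myung,SMW}
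\begin{align}
\Box\psi_{\mu\nu}+2R_{\mu\rho\nu\sigma}\psi^{\rho\sigma}+m_2^2\,\psi_{\mu\nu}&=0\,,& m_2^2&=\tfrac23\Lambda+\tfrac14\eta^2M_p^2\,,\label{FP}\\
\nabla^\nu F_{\nu\mu}+m_\omega^2\,\omega_\mu&=0\,,& m_\omega^2&=6\alpha_0^2M_p^2\,.\label{Proca}
\end{align}
The metric fluctuation is $2\psi_{\mu\nu}/m_2^2$ plus a solution of the linearised Einstein equations. There are therefore $2+5+3=10$ modes. Boundary conditions of the kind invoked in \cite{GM} can select the solutions with $\psi_{\mu\nu}=0$, but general initial data excite this field.

With \eqref{match}, the exact WDBI masses are
\begin{equation}\label{masses}
m_2^2=\frac{2\Lambda}{\eps^2}\,,\qquad m_\omega^2=\frac{3m_2^2-2\Lambda}{1-\theta}\ \geq\ 3m_2^2-2\Lambda\,.
\end{equation}
The inequality, saturated at $b=0$, is the condition $\eta^2\leq8\alpha_0^2$ of \cite{W1} expressed in terms of masses.

As a check, take scale factors $e^{H_0t-\phi}$, $e^{H_0t-\phi}$, $e^{H_0t+2\phi}$ with small $\phi(t)$. The quadratic part of \eqref{Lexp} is $144A^2H_0^2\dot\phi^2-\frac32a_1^2(\Box\phi)^2$. This describes a massless mode of positive energy and a ghost of squared mass $96A^2H_0^2/a_1^2=2\Lambda/\eps^2$.

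\subsection{Polarisation modes}

Equation \eqref{Proca} holds also without the $C^2$ term, and it has a scalar mode. On dS space let $ds^2=a^2(d\tau^2-d\mathbf x^2)$, with a prime for $\partial_\tau$. Put $\omega_\mu=(\omega_0,\partial_i\sigma)$ and use the gauge invariant $S_3=\omega_0-\sigma'$ of \cite{GM}. The components of \eqref{Proca} are $m_\omega^2a^2\omega_0=\partial_i\partial_iS_3$ and $m_\omega^2a^2\sigma=S_3'$. They are equivalent to
\begin{equation}\label{S3}
S_3''-2\,\frac{a'}{a}\,S_3'-\partial_i\partial_iS_3+m_\omega^2a^2S_3=0\,.
\end{equation}
Every solution of this wave equation is a physical fluctuation, whereas \cite{GM} concluded that $S_3=0$. That conclusion uses the linearised scalar curvature in Appendix~C of \cite{GM}, which is incorrect. For a constant rescaling $\delta g_{\mu\nu}=2\lambda_Dg_{\mu\nu}$ it gives $-12H_0^2\lambda_D$ instead of $-2\lambda_D\hat R=24H_0^2\lambda_D$.

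For the response of test masses we use the deviation equation of \cite{GM},
\begin{equation}\label{dev}
\ddot s^{\,i}=\big(R^i{}_{00j}+\delta^i_j\,\partial_t\omega_0+\partial_j\omega^i\big)\,s^j\,.
\end{equation}
Neglect $H_0$ and take a wave of frequency $\Omega$ along $\hat z$, with $e$ a transverse unit vector. For the longitudinal Proca mode, $\partial_t\omega_0+\partial_z\omega^z=0$ cancels the $zz$ entry. For the massive spin-two modes, each longitudinal polarisation vector contributes a factor $m_2/\Omega$ relative to a transverse one, as in \cite{TTS}. Up to normalisation the matrix in \eqref{dev} is:
\begin{center}
\begin{tabular}{lccc}
\hline
field & helicity $\pm2$ & helicity $\pm1$ & helicity $0$\\
\hline
graviton & $+,\times$ & & \\
Weyl boson & & $e\otimes\hat z$ & $\diag(1,1,0)$\\
massive spin two & $+,\times$ & $e\otimes\hat z+\hat z\otimes e$ & $\diag(1,1,-2m_2^2/\Omega^2)$\\
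\hline
\end{tabular}
\end{center}
The mode \eqref{S3} is thus a breathing mode. The second row assumes, as in \cite{GM}, that test masses follow the autoparallels of Weyl geometry. Test masses that follow geodesics of the gauge-fixed metric do not respond to $\omega_\mu$ at linear order; see \cite{CM} for both possibilities.

\section{Polarisation modes of GW on general backgrounds}\label{s4}

When $Y\neq0$, all the terms of the determinant affect the propagation. The speeds of short waves are fixed by the terms with the most derivatives, and these can be treated exactly.

\subsection{Gauge symmetry}

Let $\delta g_{\mu\nu}=h_{\mu\nu}$ and $\delta\omega_\mu=w_\mu$. The Lagrangian contains derivatives only through $\hat R_{\mu\nu}$, which is of second order in the metric and of first order in $\omega_\mu$. The principal part of the quadratic action therefore comes from the second variation of the determinant:
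\begin{equation}\label{L2}
\cL_2\simeq\tfrac18\sqrt{\det M}\;q\big(M^{-1}\cA\,\delta\hat R\big)\,,\qquad q(X)=(\tr X)^2-2\tr X^2\,.
\end{equation}
Here $\delta\hat R$ is the variation of the matrix $\hat R^\mu{}_\nu$, and $\simeq$ omits terms of lower order. The linear map $\cA$ multiplies the trace, symmetric traceless and antisymmetric parts of a tensor by $4A$, $a_1$ and $b$, respectively.

Replace $\partial_\mu$ by a covector $k_\mu$, possibly complex, and define
\begin{equation}
K_j=k_\mu\,(M^j)^\mu{}_\nu\,k^\nu\,,\qquad\text{so that}\quad K_0=k_\mu k^\mu\,.
\end{equation}
For $K_0\neq0$, the five parameters of diffeomorphisms and dilatations are fixed completely by $k^\mu h_{\mu\nu}=0$ and $k^\mu w_\mu=0$. Nine components remain, and \eqref{Ric} gives
\begin{equation}\label{dR}
\delta\hat R_{\mu\nu}\simeq-\tfrac12\big(K_0\,h_{\mu\nu}+k_\mu k_\nu\,h^\rho{}_\rho\big)-2\,w_\mu k_\nu\,.
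\end{equation}
We define the characteristic polynomial $\cP(k)$ as the determinant of \eqref{L2} on these nine components, in an orthonormal basis, divided by $K_0^5$. The division removes one factor of $K_0$ per gauge parameter. The same rule gives $K_0^2$ for the Maxwell and Einstein equations. A non-null $k$ is a root of $\cP$ exactly when the principal equations have a solution that is not pure gauge, so these roots are gauge independent.

The equations are \emph{hyperbolic} for an observer with four-velocity $t^\mu$ if, for every real $p_\mu$, all roots $\Omega$ of $\cP(p+\Omega t)$ are real. Reality of the roots is the standard necessary condition for a well-posed Cauchy problem \cite{Lax,Mizohata}. We shall not need that general theorem, since section~\ref{s5} constructs the growing solutions directly.

\subsection{Scalar-Vector-Tensor factorisation}

The determinant is computed in Appendix~\ref{appA}. On every background, $\cP$ is $K_0^4$ times a polynomial of degree twelve. If $M$ is symmetric at the point considered, in particular if $F_{\mu\nu}=0$ there, then up to a non-zero factor independent of $k$
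\begin{equation}\label{fact}
\cP=K_0^4\;\cP_V^2\;\cP_S\,,
\end{equation}
where
\begin{align}
\cP_V={}&K_0^2-\theta\,K_1K_{-1}\,,\label{PV}\\[3pt]
\cP_S={}&K_1^2-4\gamma K_0(K_2-2K_1)-\gamma^2TK_0^2\nonumber\\
&-\theta\Big\{\big[(1-2\gamma)K_1+4\gamma K_0\big]^2-\gamma^2K_{-1}\big[TK_1+4(K_3-4K_2+4K_1)\big]\Big\}\,.\label{PS}
\end{align}
We have introduced $\gamma=(1+\eps)/4$ and $T=16-2\tr M^2$. No smallness of $Y$ or of the couplings is assumed.

The factor $K_0^4$ describes four tensor modes, which stay on the light cone. The factor $\cP_V^2$ describes four vector modes and $\cP_S$ two scalar modes. The names refer to the helicities when the background is symmetric about the direction of propagation.

On an Einstein background $M=1$, so $\cP_V=(1-\theta)K_0^2$ and $\cP_S=\kappa(1-\theta)K_0^2$, with
\begin{equation}
\kappa=1+4\gamma-8\gamma^2=\tfrac12(3-\eps^2)\,.
\end{equation}
Then $\cP\propto K_0^{10}$, in agreement with section~\ref{s3}. The coefficient vanishes exactly when that of $\hat R^2$ or of $F^2$ in \eqref{match} does. In WQG the Lagrangian is equivalent to a quadratic form in $\hat R_{\mu\nu}$ with constant coefficients, so there $\cP\propto K_0^{10}$ on \emph{every} background.

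\subsection{Propagation speeds}\label{speeds}

Consider first fields of arbitrary strength, with $M=\diag(\lambda_0,\lambda_1,\lambda_2,\lambda_3)$ in an orthonormal frame and all $\lambda_\mu>0$. For $k_\mu=(c,0,0,1)$ we have $K_j=\lambda_0^jc^2-\lambda_3^j$, and
\begin{equation}\label{PVdiag}
\cP_V=(1-\theta)(c^2-1)^2+\theta\,\frac{(\lambda_0-\lambda_3)^2}{\lambda_0\lambda_3}\,c^2\,.
\end{equation}
The four roots are
\begin{equation}\label{cV}
c=\pm\sqrt{1-\nu^2}\pm i\nu\,,\qquad\nu=\frac12\sqrt{\frac{\theta}{1-\theta}}\;\frac{|\lambda_0-\lambda_3|}{\sqrt{\lambda_0\lambda_3}}\,,
\end{equation}
with independent signs. If $0<\theta<1$ and $\lambda_3\neq\lambda_0$, none of them is real. Unless $M=1$, some axis has $\lambda_i\neq\lambda_0$. For $0<\theta<1$, hyperbolicity therefore fails on every non-Einstein background of this type.

Next let $Y$ be a multiple of the square of a null vector, so that $Y^2=0$. Then $K_j=K_0+j\Sigma$ with $\Sigma=Y_{\mu\nu}k^\mu k^\nu$, and $T=8$. Equations \eqref{PV} and \eqref{PS} become
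\begin{align}
\cP_V&=(1-\theta)K_0^2+\theta\,\Sigma^2\,,\nonumber\\
\cP_S&=(1-\theta)\big(\kappa K_0^2+2K_0\Sigma\big)+\big[1-\theta(2-\kappa)\big]\Sigma^2\,.\label{null}
\end{align}
They vanish at $K_0/\Sigma=z_V$ and $K_0/\Sigma=z_S$, respectively, where
\begin{equation}\label{z}
z_V=\pm i\sqrt{\frac{\theta}{1-\theta}}\,,\qquad
z_S=\frac1\kappa\bigg(-1\pm i\sqrt{\frac{(\kappa-1)\,[1+\theta(\kappa-1)]}{1-\theta}}\;\bigg)\,.
\end{equation}
In the range \eqref{range} we have $\kappa>1$. Thus $z_S$ is never real there, and $z_V$ is real only at $\theta=0$.

This null case controls general weak backgrounds, including those with $F_{\mu\nu}\neq0$. To see this we use a boost, as in Penrose's plane wave limit \cite{Penrose}. Fix an observer $t$. Let $|Y_s|$ and $|Y_a|$ be the Euclidean norms, in the observer's frame, of the symmetric and antisymmetric parts of $Y$. Suppose that
\begin{equation}\label{weak}
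0<|Y_s|<\delta_0\,,\qquad|Y_a|^2<\delta_0\,|Y_s|\,.
\end{equation}
A traceless symmetric tensor that vanishes on all null vectors is zero. By compactness there is a numerical constant $c_0>0$, and a spatial unit vector $e$, such that $\ell=t+e$ satisfies
\begin{equation}
\delta\equiv|Y(\ell,\ell)|\geq c_0|Y_s|\,.
\end{equation}
Put $\bar\ell=t-e$, and boost to the null frame $\ell'=\delta^{-1/2}\ell$, $\bar\ell'=\delta^{1/2}\bar\ell$. In this frame $Y(\ell',\ell')=\pm1$. All other components of $Y$ are $O(|Y|\,\delta^{-1/2})$, which is $O(\delta_0^{1/2})$ by \eqref{weak}. The covector $k=\ell+\delta\mu\,t$ becomes
\begin{equation}
k=\delta^{1/2}\Big[\big(1+\tfrac12\delta\mu\big)\ell'+\tfrac12\mu\,\bar\ell'\Big]\,.
\end{equation}
Now $\cP$ is Lorentz invariant, homogeneous in $k$ and continuous in $Y$. As $\delta_0\to0$, the polynomial $\delta^{-10}\cP(k)$ in $\mu$ therefore converges, uniformly over the backgrounds \eqref{weak}, to that of the null case with $K_0=2\mu$ and $\Sigma=\pm1$. The limit is not identically zero. By Hurwitz's theorem, each of its non-real roots is approached by roots of $\cP$. The corresponding speeds $c=1+\delta\mu$ are
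\begin{equation}\label{cweak}
c_{V,S}=1+\tfrac12\,Y(\ell,\ell)\,\big[z_{V,S}+o(1)\big]\,.
\end{equation}

We have proved the following. \emph{For all couplings in the range \eqref{range} there is a $\delta_0>0$, depending only on $\theta$ and $\eps$, such that the WDBI equations are not hyperbolic at any point where \eqref{weak} holds. The two scalar modes have complex speeds, and for $\theta>0$ so do the four vector modes.} Condition \eqref{weak} covers all weak deviations from an Einstein background, except for a thin set on which $\hat S_{\mu\nu}$ is at most of second order in $F_{\mu\nu}$.

\section{Growth of the vector modes near de Sitter space}\label{s5}

Section~\ref{s4} is a statement about the equations at one point. It leaves open whether the relevant backgrounds occur in vacuum, and whether the complex roots are excited once all constraints are imposed. We now settle both questions. The calculation does not use Appendix~\ref{appA}, so it also checks \eqref{PV}.

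\subsection{Background}

In Appendix~\ref{appB} we construct a one-parameter family of exact vacuum solutions
\begin{equation}\label{bg}
ds^2=a^2(\tau)\,(d\tau^2-dz^2)-r^2(\tau)\,(dx^2+dy^2)\,,\qquad\omega_\mu=0\,.
\end{equation}
The family is analytic in its parameter $v$. As $v\to0$ it tends to dS space, with all derivatives, on any compact interval of cosmic time. The matrix $M$ is diagonal with $\lambda_1=\lambda_2$, and at the initial time $\tau_0$
\begin{equation}\label{Ybg}
Y=\frac{\eps v}{3H_0^2}\,\diag(0,-1,-1,2)+O(v^2)\,.
\end{equation}
Let $0<\theta<1$ and take $v\neq0$ small. Then the function $\nu(\tau)$ of \eqref{cV} satisfies $0<\nu<1$ on some interval $[\tau_0,\tau_1]$. We take $x,y,z$ to be periodic.

\subsection{Vector modes}

Consider fluctuations that depend only on $x^a=(\tau,z)$ and are odd under $x\to-x$ and even under $y\to-y$. Their components are $h_{ax}$ and $w_x$. By symmetry they decouple from all other fluctuations, and their equations follow from the restricted quadratic action. We parametrise them by
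\begin{equation}
dx\to dx+W_a\,dx^a\,,\qquad\omega=\rho\,e^{\hat x}\,,\qquad e^{\hat x}=r\,(dx+W_a\,dx^a)\,.
\end{equation}
The only gauge transformation in this sector is $x\to x+f(\tau,z)$. The invariants are $\rho$ and
\begin{equation}
\chi=\pm\frac{r}{2a^2}\,\big(W_z'-\partial_zW_\tau\big)\,,
\end{equation}
with the sign chosen so that the Kaluza-Klein formula for the Ricci tensor reads $R_{\tau\hat x}\simeq\partial_z\chi$ and $R_{z\hat x}\simeq\chi'$. Equation \eqref{Ric} then gives
\begin{equation}
\hat S_{\tau\hat x}\simeq\partial_z\chi-\rho'\,,\qquad\hat S_{z\hat x}\simeq\chi'-\partial_z\rho\,,\qquad F_{a\hat x}\simeq\partial_a\rho\,,
\end{equation}
up to terms linear in undifferentiated $\chi$ and $\rho$. The other frame components of $\hat R_{\mu\nu}$ change only by terms quadratic in undifferentiated $\chi$ and $\rho$, and $\sqrt{-g}$ is unchanged. Substituting in \eqref{L2}, with $n=\sqrt{\lambda_3/\lambda_0}$, we find
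\begin{equation}\label{Lvec}
\sqrt{-g}\,\cL_2\simeq\frac{a_1^2r^2}{2}\Big\{n\big[(\partial_z\chi-\rho')^2-\theta\rho'^2\big]-\frac1n\big[(\chi'-\partial_z\rho)^2-\theta(\partial_z\rho)^2\big]\Big\}\,.
\end{equation}
The omitted terms contain at most one derivative and have smooth coefficients depending only on $\tau$.

The action depends on $W_a$ only through $\chi$. The equations for $W_a$, including the constraint, are therefore derivatives of the Euler-Lagrange equation for $\chi$. Hence any solution of the Euler-Lagrange equations for $(\chi,\rho)$ gives a solution of all the linearised WDBI equations: one sets $W_\tau=0$ and integrates $W_z'=\pm2a^2\chi/r$ with $W_z(\tau_0)=0$. These two equations are
\begin{align}
\frac1n\,\chi''-n\,\partial_z^2\chi+\Big(n-\frac1n\Big)\partial_z\rho'&\simeq0\,,\nonumber\\
(1-\theta)\Big(n\,\rho''-\frac1n\,\partial_z^2\rho\Big)-\Big(n-\frac1n\Big)\partial_z\chi'&\simeq0\,.\label{sys}
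\end{align}
For waves $e^{ik(z+c\tau)}$ their determinant is proportional to $(1-\theta)(c^2-1)^2+\theta(n-1/n)^2c^2$, which is \eqref{PVdiag}.

Equation \eqref{Lvec} also shows why the roots are complex. The field $\rho$ is the vector mode of \cite{GM} and has positive kinetic energy. The field $\chi$ is a helicity-one mode of the spin-two ghost and has negative kinetic energy. On dS space, where $n=1$, short waves of the two kinds have the same speed and do not mix. For $n\neq1$ they mix at leading order in $k$, and the double root splits into a complex pair.

It remains to control the lower order terms and the time dependence. For fluctuations proportional to $e^{ikz}$, set $Z=(ik\chi,ik\rho,\chi',\rho')$. The exact linearised equations take the form
\begin{equation}
Z'=\big[ik\,\mathsf N(\tau)+\mathsf E(\tau,k)\big]Z\,,
\end{equation}
where $\mathsf E$ is bounded uniformly for $k\geq1$, and the eigenvalues of $\mathsf N$ are the roots \eqref{cV}. These are distinct on $[\tau_0,\tau_1]$. So $\mathsf N$ is diagonalised by a smooth change of basis, independent of $k$, which changes $\mathsf E$ by a bounded matrix. In the new basis let $Z_\pm$ collect the components with $\operatorname{Re}(ic)=\pm\nu$, and put $\mathcal E=|Z_+|^2-|Z_-|^2$. There is a constant $C_1$, independent of $k$, such that
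\begin{equation}
\mathcal E'\geq(2k\nu-C_1)\big(|Z_+|^2+|Z_-|^2\big)\geq(2k\nu-C_1)\,\mathcal E\,.
\end{equation}
The second inequality holds once $2k\min\nu\geq C_1$. Choosing $Z_-(\tau_0)=0$ and integrating, we obtain
\begin{equation}\label{growth}
|Z(\tau)|\geq C_2\,|Z(\tau_0)|\,\exp\Big(k\int_{\tau_0}^{\tau}\nu\,d\tau'\Big)\,,\qquad\tau_0\leq\tau\leq\tau_1\,,
\end{equation}
with $C_2>0$ independent of $k$.

Any Sobolev norm of the initial data is at most a power of $k$ times $|Z(\tau_0)|$, while \eqref{growth} is exponential in $k$. This gives the main result of this section. \emph{For $0<\theta<1$ and $0<\eps^2<1$, the WDBI action has vacuum solutions arbitrarily close to dS space on which the linearised Cauchy problem is ill-posed. For no $\tau\in(\tau_0,\tau_1]$ is any Sobolev norm of the gauge invariant fluctuation at time $\tau$ bounded by any Sobolev norm of the initial data.}

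\subsection{Other values of the couplings}\label{other}

We now examine the choices of $a_1$ and $a_2$ outside \eqref{range}, keeping $\eps^2<1$.

If $\theta>1$, the Weyl boson is a ghost by \eqref{match}. The roots of \eqref{PVdiag} are then real and come in pairs $c,1/c$, so one vector mode is faster than light whenever $\lambda_3\neq\lambda_0$. If $\theta=1$, the Weyl boson has no kinetic term on Einstein backgrounds. If $a_1=0$, the massive spin-two field is absent, but \eqref{Lexp} contains $+\frac14a_2^2F^2$ and the Weyl boson is again a ghost. No real choice of couplings thus gives a propagating Weyl boson without a ghost.

One may instead take $b$ imaginary, so that $\theta<0$. The action stays real, because $\det\cG$ is even in $b$, and the bound in \eqref{masses} is lifted. The factorisation \eqref{fact} still holds, being a polynomial identity in $b$. On the background \eqref{Ybg}, $\lambda_0$ lies strictly between $\lambda_1$ and $\lambda_3$. There is then a wave vector $\mathbf k\neq0$ in the $xz$ plane with $\sum_i(\lambda_i/\lambda_0-\lambda_0/\lambda_i)k_i^2=0$. For $k_\mu=(\Omega,\mathbf k)$ we get
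\begin{equation}
\frac{K_1}{\lambda_0}=\lambda_0K_{-1}=\Omega^2-\Omega_1^2\,,\qquad\Omega_1^2=\frac12\sum_i\Big(\frac{\lambda_i}{\lambda_0}+\frac{\lambda_0}{\lambda_i}\Big)k_i^2>\mathbf k^2\,.
\end{equation}
Hence $\cP_V=(\Omega^2-\mathbf k^2)^2+|\theta|\,(\Omega^2-\Omega_1^2)^2$, which has no real root. This version of the theory also fails to be hyperbolic arbitrarily close to dS space.

One possibility with a healthy Weyl boson remains, namely $a_1=0$ with $a_2$ imaginary. By \eqref{Lexp}, its spectrum on Einstein backgrounds consists of the graviton and a Proca field of positive energy. The mechanism above does not apply to it, and we have not studied its Cauchy problem.

\subsection{Comparison to experimental data}

\paragraph{$\bullet$ Polarisation tests:}
In the WDBI theory, only the two modes of general relativity propagate on Einstein backgrounds at frequencies below $m_2$. Above $m_\omega$ all the entries in the table of section~\ref{s3} occur. The simplified quadratic action of \cite{GM}, with the test masses assumed there, has a scalar polarisation with the same threshold as its vector ones. Its mode content is thus tensor-vector-scalar rather than tensor-vector. The relative amplitudes depend on the source, and we have not computed them.

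\paragraph{$\bullet$ An ultralight Weyl boson:}
A Weyl boson that propagates at frequency $f$ has $m_\omega<2\pi f$. In the WDBI theory, neglecting $\Lambda$, \eqref{masses} then gives $m_2<2\pi f/\sqrt3$. It is known from numerical work that, on a Schwarzschild black hole of radius $r_h$, equation \eqref{FP} has a growing mode for $0<m_2r_h<0.876$. This is the Gregory-Laflamme instability \cite{GL,BCP,LPPS}. Since \eqref{FP} is the exact linearised WDBI equation, and provided $m_2\gg H_0$, all Schwarzschild black holes of mass
\begin{equation}
M_{\rm BH}<\frac{0.876\,\sqrt3}{4\pi G_Nf}\approx245\,M_\odot\;\frac{100\ {\rm Hz}}{f}
\end{equation}
are then linearly unstable. The growth can be slow if $m_2\ll m_\omega$, so this does not by itself exclude such a mass. In WQG the masses $m_2$ and $m_\omega$ are independent and no such conclusion follows.

\paragraph{$\bullet$ Waveforms:}
Every vacuum solution of general relativity with $\Lambda>0$, including a black hole merger, solves the WDBI equations exactly. A deviation from such a waveform that excites $\hat S_{\mu\nu}$ generically enters the region \eqref{weak}, where the equations are not hyperbolic. Such deviations cannot be obtained by a standard Cauchy evolution of the exact equations.

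\section{Conclusions}\label{s6}

We have determined the GW modes of the WDBI action. On Einstein backgrounds the non-linear terms drop out exactly, and there are ten modes with the masses \eqref{masses}. They include the scalar mode \eqref{S3}, which corrects the count in \cite{GM}. On other backgrounds with symmetric $M$, the dispersion relations of short waves are given by \eqref{fact}--\eqref{PS}.

In the range \eqref{range}, which contains all the couplings proposed for the theory, these relations have complex roots on generic backgrounds near an Einstein space. For $\theta>0$ the vector modes realise this as the growth \eqref{growth} on exact vacuum solutions. The roots are real in WQG, so the effect is due to the higher order terms of the determinant. Making those terms small reduces $\nu$, but the growth rate $k\nu$ remains unbounded. At short wavelengths, therefore, WQG does not approximate the WDBI theory, even when $Y$ is small.

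Our analysis is classical and four-dimensional, and it omits the Standard Model terms of \cite{W2}. The ill-posedness is proved for the linearised equations, and at the endpoint $\theta=0$ we have shown only that the characteristics are complex. The results concern the action taken as exact at all wavelengths. They do not prevent its use as an effective theory below $m_2$, with the higher order terms treated perturbatively.

\appendix

\section{The characteristic determinant}\label{appA}

We treat two-index tensors as matrices, with the inner product $X^{\mu\nu}X'_{\mu\nu}$. The sign $\propto$ omits non-zero numerical factors and powers of $\det M$. We first assume $b\neq0$, $K_0\neq0$ and $K_{-1}\neq0$.

\paragraph{Reduction to seven variables.}
Let $V$ be the nine-dimensional space of tensors \eqref{dR}. Such a tensor has squared norm
\begin{equation}
\tfrac14K_0^2\big[h^{\mu\nu}h_{\mu\nu}+(h^\rho{}_\rho)^2\big]+4K_0\,w^\mu w_\mu\,.
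\end{equation}
The Gram determinant of the map $(h,w)\to V$ is thus $\propto K_0^{15}$. Hence $\cP\propto K_0^{10}\det(Q|_V)$, where $Q(X)=q(M^{-1}\cA X)$.

Contracting with \eqref{dR} shows that the seven-dimensional orthogonal complement $V^\perp$ consists of the tensors
\begin{equation}
\Pi^{\mu\nu}=k^\mu\zeta^\nu-\tfrac12\,g^{\mu\nu}\,k\cdot\zeta+B^{\mu\nu}\,,\qquad B^{\mu\nu}=-B^{\nu\mu}\,,\quad B^{\mu\nu}k_\nu=0\,.
\end{equation}
Their squared norm is $K_0\,\zeta\cdot\zeta+B^{\mu\nu}B_{\mu\nu}$.

We have $q(X)=\tr(X\,JX)$ with $JX=(\tr X)\,1-2X$, and $J^2=4$ in four dimensions. The inverse of the form $Q$ is therefore $Q^{-1}(\Pi)=\frac14\,q\big((\cA^{-1}\Pi)^TM\big)$. Also $\det Q\propto(\det\cA)^2\propto A^2a_1^{18}b^{12}$. Jacobi's identity for complementary minors, $\det(Q|_V)=\det Q\,\det(Q^{-1}|_{V^\perp})$, now gives
\begin{equation}\label{PD}
\cP\propto A^2a_1^{16}\,\theta^6K_0^6\,D\,.
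\end{equation}
Here $D$ is the determinant of the form $q(P^TM)$ in orthonormal components of $\zeta$ and $B$, with
\begin{equation}
P^{\mu\nu}=a_1(\cA^{-1}\Pi)^{\mu\nu}=k^{(\mu}\zeta^{\nu)}-\gamma\,g^{\mu\nu}\,k\cdot\zeta+\frac{a_1}{b}\big(k^{[\mu}\zeta^{\nu]}+B^{\mu\nu}\big)\,.
\end{equation}

\paragraph{The tensor factor.}
Write $B^{\mu\nu}=\epsilon^{\mu\nu\rho\sigma}k_\rho y_\sigma$. In the variables $(\zeta,y)$ the form is a symmetric $8\times8$ matrix, quadratic in $k$, which annihilates $(0,k)$. Its adjugate is therefore $\mathcal D\,(0,k)\otimes(0,k)$, where $\mathcal D$ is a polynomial of degree twelve. Its determinant on the subspace $k\cdot y=0$ is $K_0\mathcal D$. On that subspace $B^{\mu\nu}B_{\mu\nu}\propto K_0\,y\cdot y$, so $D\propto\mathcal D/K_0^2$. By \eqref{PD}, $\cP$ is $K_0^4$ times a polynomial of degree twelve.

\paragraph{The vector and scalar factors.}
Now let $M$ be symmetric, and put $s_j=kM^j\zeta$. The symmetric and antisymmetric parts of $P$ contribute separately to $q(P^TM)$. Using $\tr M=4$, the symmetric part gives
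\begin{equation}\label{qs}
-K_1\,\zeta M\zeta+4\gamma\,s_0\,(s_2-2s_1)+\gamma^2T\,s_0^2\,.
\end{equation}
The antisymmetric part gives $2|\Phi|_M^2/\theta$, where $\Phi^{\mu\nu}=k^{[\mu}\zeta^{\nu]}+B^{\mu\nu}$ and the norm is taken with $M_{\mu\nu}$ as the metric. Split $\Phi$, orthogonally in this metric, into a part $B'$ with $B'^{\mu\nu}k_\nu=0$ and a part determined by $j^\mu=\Phi^{\mu\nu}k_\nu=\frac12(s_0k^\mu-K_0\zeta^\mu)$. Then $|\Phi|_M^2=|B'|_M^2+2|j|_M^2/K_{-1}$, and the contribution is
\begin{equation}\label{qa}
\frac2\theta\,|B'|_M^2+\frac{K_0^2\,\zeta M\zeta-2K_0s_0s_1+K_1s_0^2}{\theta K_{-1}}\,.
\end{equation}
The change of variables $B\to B'$ is a shift and has unit Jacobian. The restriction of $M$ to $k^\perp$ has determinant $\det M\,K_{-1}/K_0$. The block of $B'$ therefore has determinant $\propto\theta^{-3}(K_{-1}/K_0)^2$.

The remaining terms of \eqref{qs} and \eqref{qa} are $\Delta\,\zeta M\zeta+2s_0\,u\cdot\zeta+\Xi\,s_0^2$, where
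\begin{equation}
\Delta=\frac{\cP_V}{\theta K_{-1}}\,,\qquad u=2\gamma(M^2-2M)k-\frac{K_0}{\theta K_{-1}}\,Mk\,,\qquad\Xi=\gamma^2T+\frac{K_1}{\theta K_{-1}}\,.
\end{equation}
This is a perturbation of $\Delta M$ of rank at most two, and its determinant is
\begin{equation}\label{rank2}
\det M\;\Delta^2\,\Big\{\big(\Delta+kM^{-1}u\big)^2+K_{-1}\big(\Xi\Delta-uM^{-1}u\big)\Big\}\,.
\end{equation}
Direct substitution gives
\begin{align}
\Delta+kM^{-1}u={}&-(1-2\gamma)K_1-4\gamma K_0\,,\\
K_{-1}\big(\Xi\Delta-uM^{-1}u\big)={}&-\gamma^2K_{-1}\big[TK_1+4(K_3-4K_2+4K_1)\big]\nonumber\\
&-\frac1\theta\big[K_1^2-4\gamma K_0(K_2-2K_1)-\gamma^2TK_0^2\big]\,.
\end{align}
The curly bracket in \eqref{rank2} is thus $-\cP_S/\theta$, and $D\propto\theta^{-6}\,\cP_V^2\,\cP_S/K_0^2$. With \eqref{PD},
\begin{equation}
\cP\propto A^2a_1^{16}\,K_0^4\,\cP_V^2\,\cP_S\,.
\end{equation}
At fixed $M$ both sides are polynomial in $b$ and $k$. This identity, like the divisibility by $K_0^4$, therefore extends to $b=0$ and to all $k$. This proves \eqref{fact}.

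\section{Anisotropic vacuum solutions near de Sitter space}\label{appB}

Take $ds^2=N^2dt^2-e^{2\beta_1}(dx^2+dy^2)-e^{2\beta_3}dz^2$ and $\omega=\omega_0\,dt$, with all functions depending only on $t$. By symmetry, varying $N$, $\beta_1$, $\beta_3$ and $\omega_0$ gives all the field equations. For $i=1,3$ define the Weyl gauge covariant quantities $H_i$ and $U_i$ by
\begin{equation}\label{HU}
NH_i=\dot\beta_i+\omega_0\,,\qquad NU_i=\dot H_i-\omega_0H_i\,.
\end{equation}
The Weyl-Ricci tensor is diagonal, with (no sum over $i$)
\begin{equation}
\hat R^0{}_0=-2(U_1+H_1^2)-(U_3+H_3^2)\,,\qquad\hat R^i{}_i=-U_i-H_i(2H_1+H_3)\,.
\end{equation}
The reduced Lagrangian is $Ne^{2\beta_1+\beta_3}\cL(H,U)$. Imposing \eqref{HU} with multipliers $p_i$ and $\pi_i$ turns it into $\sum_i(p_i\dot\beta_i+\pi_i\dot H_i)-N\mathcal C-\omega_0\mathcal Q$, where
\begin{equation}
\mathcal C=\sum_i(p_iH_i+\pi_iU_i)-e^{2\beta_1+\beta_3}\cL\,,\qquad\mathcal Q=\sum_i(\pi_iH_i-p_i)\,,
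\end{equation}
and $\pi_i=e^{2\beta_1+\beta_3}\,\partial\cL/\partial U_i$. In the gauge $N=1$, $\omega_0=0$, the solutions are the orbits of the Hamiltonian $\mathcal C$ on which $\mathcal C=\mathcal Q=0$. These constraints are preserved. Indeed, $\mathcal Q$ generates constant rescalings, under which $\mathcal C$ is homogeneous, so $\{\mathcal Q,\mathcal C\}\propto\mathcal C$.

As initial data take $\beta_i=0$, $H_i=H_0$, $U_1=u-v$ and $U_3=u+2v$. Then
\begin{equation}\label{Sbg}
\hat R=-12H_0^2-6u\,,\qquad\hat S^\mu{}_\nu=\diag\big(-\tfrac32u,\ \tfrac12u+v,\ \tfrac12u+v,\ \tfrac12u-2v\big)\,,
\end{equation}
and \eqref{Lexp} gives
\begin{equation}
\cL=144A^2H_0^2\,(H_0^2+u)+24\kappa A^2u^2-\tfrac32a_1^2v^2+\text{terms of third order in }(u,v)\,.
\end{equation}
Since $\kappa A^2a_1^2\neq0$, the Hessian in $(U_1,U_3)$ is non-degenerate. The $U_i$ can be eliminated in favour of the $\pi_i$, and $\mathcal C$ is an analytic Hamiltonian near these data.

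We solve $\mathcal Q=0$ by choosing $p_1=2p_3$ and $p_1+p_3=H_0(\pi_1+\pi_3)$. The other constraint is then
\begin{equation}
0=\mathcal C+H_0\mathcal Q=(u+H_0^2)\,\partial_u\cL+v\,\partial_v\cL-\cL=48\kappa A^2H_0^2\,u+O(u^2,uv,v^2)\,.
\end{equation}
By the implicit function theorem it has an analytic solution $u(v)=O(v^2)$. At $v=0$ these are the data of dS space. Analytic dependence of solutions of ordinary differential equations on their data gives the family \eqref{bg}, with $a=e^{\beta_3}$, $r=e^{\beta_1}$ and $d\tau=dt/a$. Finally, \eqref{Sbg} and $Y=4\eps\hat S/\hat R$ give \eqref{Ybg}. The construction does not involve $b$.

\begin{thebibliography}{99}
\small
\bibitem{G18} D.~M.~Ghilencea, ``Spontaneous breaking of Weyl quadratic gravity to Einstein action and Higgs potential,'' JHEP {\bf 03} (2019) 049, arXiv:1812.08613.
\bibitem{SMW} D.~M.~Ghilencea, ``Standard Model in Weyl conformal geometry,'' arXiv:2104.15118.
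\bibitem{Stelle} K.~S.~Stelle, ``Classical gravity with higher derivatives,'' Gen.\ Rel.\ Grav.\ {\bf 9} (1978) 353.
\bibitem{W1} D.~M.~Ghilencea, ``Weyl gauge invariant DBI action in conformal geometry,'' arXiv:2407.18173.
\bibitem{W2} D.~M.~Ghilencea, ``Unification of Gravity and Standard Model: Weyl-Dirac-Born-Infeld action,'' arXiv:2508.10959.
\bibitem{GM} D.~M.~Ghilencea and V.-M.~Mandric, ``Weyl gauge symmetry at LIGO-Virgo-KAGRA,'' arXiv:2607.13146.
\bibitem{TDT} M.~R.~Tanhayi, S.~Dengiz and B.~Tekin, ``Weyl-invariant higher curvature gravity theories in $n$ dimensions,'' arXiv:1201.5068.
\bibitem{Fan} Y.-Z.~Fan, X.-B.~Lai, Y.-Q.~Dong and Y.-X.~Liu, ``Gravitational wave polarization modes and stability analysis in Weyl geometry gravity,'' arXiv:2603.27985.
\bibitem{Tach} T.~Tachinami, ``Higher-curvature gravity in Weyl geometry: No-ghost and no-tachyon conditions,'' arXiv:2609.36880.
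\bibitem{HOW} A.~Hindawi, B.~A.~Ovrut and D.~Waldram, ``Nontrivial vacua in higher-derivative gravitation,'' Phys.\ Rev.\ D {\bf 53} (1996) 5597.
\bibitem{GST} I.~G\"ull\"u, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin, ``Unitarity analysis of general Born-Infeld gravity theories,'' Phys.\ Rev.\ D {\bf 82} (2010) 124023.
\bibitem{RTW} H.~S.~Reall, N.~Tanahashi and B.~Way, ``Causality and hyperbolicity of Lovelock theories,'' arXiv:1406.3379.
\bibitem{Reall} H.~S.~Reall, ``Causality in gravitational theories with second order equations of motion,'' arXiv:2101.11623.
\bibitem{Noakes} D.~R.~Noakes, ``The initial value formulation of higher derivative gravity,'' J.\ Math.\ Phys.\ {\bf 24} (1983) 1846.
\bibitem{TAB} F.~Thaalba, F.~Abalos and M.~Bezares, ``Higher-derivative gravitational effective field theories are generically weakly hyperbolic,'' arXiv:2607.11879.
\bibitem{DG1} D.~M.~Ghilencea, ``Weyl conformal geometry vs Weyl anomaly,'' JHEP {\bf 10} (2023) 113, arXiv:2309.11372.
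\bibitem{LP} H.~L\"u and C.~N.~Pope, ``Critical gravity in four dimensions,'' Phys.\ Rev.\ Lett.\ {\bf 106} (2011) 181302.
\bibitem{Myung} Y.~S.~Myung, ``Instability of Schwarzschild-AdS black hole in Einstein-Weyl gravity,'' arXiv:1308.1455.
\bibitem{TTS} T.~Tachinami, S.~Tonosaki and Y.~Sendouda, ``Gravitational-wave polarizations in generic linear massive gravity and generic higher-curvature gravity,'' Phys.\ Rev.\ D {\bf 103} (2021) 104037.
\bibitem{CM} C.~Condeescu and A.~Micu, ``World-line actions in Weyl geometry,'' arXiv:2607.26868.
\bibitem{Lax} P.~D.~Lax, ``Asymptotic solutions of oscillatory initial value problems,'' Duke Math.\ J.\ {\bf 24} (1957) 627.
\bibitem{Mizohata} S.~Mizohata, ``Some remarks on the Cauchy problem,'' J.\ Math.\ Kyoto Univ.\ {\bf 1} (1961) 109.
\bibitem{Penrose} R.~Penrose, ``Any space-time has a plane wave as a limit,'' in \emph{Differential Geometry and Relativity} (Reidel, 1976), p.~271.
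\bibitem{GL} R.~Gregory and R.~Laflamme, ``Black strings and $p$-branes are unstable,'' Phys.\ Rev.\ Lett.\ {\bf 70} (1993) 2837.
\bibitem{BCP} R.~Brito, V.~Cardoso and P.~Pani, ``Massive spin-2 fields on black hole spacetimes: Instability of the Schwarzschild and Kerr solutions and bounds on the graviton mass,'' arXiv:1304.6725.
\bibitem{LPPS} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, ``Lichnerowicz modes and black hole families in Ricci quadratic gravity,'' arXiv:1704.05493.
\end{thebibliography}

\end{document}
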